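\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\num}{\operatorname{num}}
\newcommand{\den}{\operatorname{den}}

\title{\large\bf VALUES OF THE $Q$ POLYNOMIAL AND THE CONVERSE\\
OF STOIMENOW'S UNKNOTTING CRITERION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Stoimenow showed that the sign of the Jones--Rong value of the $Q$ polynomial
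can raise Wendt's bound for the unknotting number by one. We strengthen this
inequality to an equality. The resulting bound is the least unknotting number
among all knots with the same special values of $Q$ and the same values at any
finite set of points of finite fields. The same holds modulo every ideal of
finite index in $\Z[z]$, with a restriction at two maximal ideals when a
homology rank exceeds one. In particular, we determine all congruence conditions
on the $Q$ polynomials of knots of unknotting number one.
\end{abstract}

\section{Introduction}

The unknotting number $u(K)$ is the least number of crossing changes that make a
knot $K$ trivial. Few lower bounds for it can be read off the link polynomials.
Traczyk \cite{Tr} obtained one from the sign of a value of the Jones polynomial,
and Stoimenow \cite{St} found its counterpart for the polynomial $Q$ of
\cite{BLM,Ho}. Put $\phi=(\sqrt5-1)/2$ and write
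\begin{equation}\label{vals}
Q_K(-1)=(-3)^{d_3},\qquad Q_K(\phi)=(-1)^{\epsilon}\,(-\sqrt5)^{d_5},
\qquad \epsilon\in\{0,1\}.
\end{equation}
Stoimenow's criterion \cite[Theorem 4.1]{St}, together with Wendt's inequality
\cite{We}, says that every non-trivial knot satisfies
\begin{equation}\label{bound}
u(K)\ \ge\ b(K):=\max\{1,\ d_3,\ d_5+\epsilon\}.
\end{equation}

The later developments concern Seifert matrices. Borodzik and Friedl
\cite{BF1,BF2} identified the algebraic unknotting number with an invariant of
the Blanchfield form that subsumes the classical bounds. Jost and Lewark
\cite{JL} expressed $Q_K(\phi)$ through the linking form, and extended the sign
criterion to all odd primes and to links. But $Q$ is not determined by a Seifert
matrix. So these results leave open whether other values of $Q$, or congruences
between its coefficients, improve \eqref{bound}. The search for further
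evaluations is discussed at the end of \cite{St}; see also \cite{St2}.

In this paper we prove the converse of \eqref{bound}. Let
\[
P=2\,(z-1)(z+2)(z-2)(z+1)(z^2+z-1).
\]
The residue of $Q_K$ modulo $P$ records exactly the known special values. We
show (Theorem \ref{main}) that for ideals $I\subset\Z[z]$ of finite index
\begin{equation}\label{formula}
\min\{\,u(K')\ :\ K'\text{ non-trivial},\ Q_{K'}\equiv Q_K\bmod PI\,\}\ =\ b(K),
\end{equation}
in the range given by the following table.
\begin{center}
\begin{tabular}{c||l}
knots $K$ & data of $K$ that one knot with $u=b(K)$ shares, beside $Q_K\bmod P$\\
\hline\hline
all & any finite set of values of $Q_K$ in finite fields\\
all & $Q_K\bmod PI$, for any $I$ coprime to $(15,z-2)$\\
$d_3,d_5\le 1$ & $Q_K\bmod PI$, for any $I$
\end{tabular}
\end{center}
In fact, in this range $Q_{K'}$ can be prescribed freely in the class of $Q_K$
modulo $P$. Our results are congruences: we do not prove that one can achieve
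$Q_{K'}=Q_K$. This and the case missing from the table are discussed in
\S\ref{Spr}.

The closest earlier results are the realization by knots of unknotting number one
of all Alexander polynomials, due to Kondo \cite{Ko} and Sakai \cite{Sa}, and of
all Vassiliev invariants of bounded degree, due to Ohyama, Taniyama and Yamada
\cite{OTY}. Our method is different. Two operations on tangles act on the skein
algebra by explicit affine maps, and we compute the closure of an orbit of these
maps in completions of $\Z[q^{\pm1}]$. The operations use full twists on three
strands, whose role for link polynomials goes back to Birman \cite{Bi}.

\section{Preliminaries and notation}

The polynomial $Q_L\in\Z[z^{\pm1}]$ of an unoriented link is $1$ on the unknot
and satisfies
\begin{equation}\label{skein}
Q_{L_+}+Q_{L_-}=z\,(Q_{L_0}+Q_{L_\infty}).
\end{equation}
Let $D_K$ be the double branched cover of a knot $K$. Then \eqref{vals} holds with
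$d_p=\dim H_1(D_K;\F_p)$, by \cite{BLM,Jo,Ro}. Moreover, by \cite{BLM},
\begin{equation}\label{gK}
Q_K(2)=\det(K)^2,\qquad Q_K=1+2(z-1)(z+2)\,g_K\quad\text{with }g_K\in\Z[z].
\end{equation}
The unknot has $g_K=0$ and the trefoil has $g_K=1$. By \eqref{gK}, the polynomials
of two knots agree modulo $P$ if and only if they agree at $2$, $-1$ and $\phi$.
Since $\phi\equiv2\bmod\sqrt5$, we have
\begin{equation}\label{mod5}
Q_K(\phi)\equiv\det(K)^2\bmod\sqrt5 .
\end{equation}
We use two further known facts.
\begin{itemize}
\item A crossing change alters $d_p$ by at most $1$. If it raises $d_5$, then it
multiplies $Q(\phi)$ by $-\sqrt5$ \cite[proof of Theorem 4.1]{St}.
\item $Q_K'(-2)=-6a_2(K)$, where $a_2$ is the second Conway coefficient \cite{Ka}.
Equivalently, $g_K(-2)=a_2(K)$.
\end{itemize}

A \emph{tangle} has four endpoints. We write Conway's horizontal sum of tangles as
a product $TT'$. Let $1$, $\sigma$ and $e$ be the rational tangles with fractions
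$0$, $1$ and $\infty$. The numerator and denominator closures are $\num T$ and
$\den T$. Thus $\den\sigma^j$ is the unknot, and $\den(TT')=\den T\,\#\,\den T'$.
Rotation by a right angle is written $T\mapsto T^r$, and acts on fractions by
$f\mapsto-1/f$. The \emph{clasp} is $\kappa=(\sigma^2)^r$. One crossing change
turns it into $e$.

We put $z=q+q^{-1}$ and consider the rings
\[
A=\Z[z]\ \subset\ R'=A+Aq^2=A+Azq\ \subset\ R=\Z[q^{\pm1}]=A+Aq .
\]
A bar denotes the involution $q\mapsto q^{-1}$. We abbreviate
\[
\nu=(z+1)(z^2+z-1),\qquad \pi=(z-2)\nu,\qquad
\Pi=(q^2-1)(q^3-1)(q^5-1)=q^4(q^2-1)\pi .
\]
Then $P=2(z-1)(z+2)\pi$, $\Pi\in R'$ and $\bar\Pi=-q^{-10}\Pi$.

For a maximal ideal $\m\subset A$, let $A_\m$ be the $\m$-adic \emph{completion}.
It is a compact integral domain. For a finite set $S$ of maximal ideals put
$A_S=\prod_{\m\in S}A_\m$, $R_S=R\otimes_AA_S$ and $R'_S=R'\otimes_AA_S$. The rings
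$A,R,R'$ are dense in these. A closed multiplicative monoid in $R_S$ contains the
inverse of each unit of $R_S$ lying in it, because that inverse is a limit of
positive powers.

\section{Two operations on tangles}

Let $\cS$ be the $\Z[z^{\pm1}]$-algebra of tangles modulo isotopy and
\eqref{skein}. It is free with basis $1,\sigma,\sigma^{-1}$ (see \cite{MW}), and its
multiplication is determined by $ze=\sigma+\sigma^{-1}-z$ and $\sigma e=e$. Hence
there are algebra homomorphisms
\[
s:\cS\to\Z[z^{\pm1}],\quad s(\sigma)=1,\qquad\qquad
x:\cS\to R[z^{-1}],\quad x(\sigma)=q .
\]
Here $s(T)=Q_{\den T}$. An element of $\cS$ is determined by $s$ and $x$, because
$q-1$ and $q^{-1}-1$ are independent over $A$.

We call a tangle $T$ a \emph{band} if $\den T$ is the unknot. In that case $Te$ is
isotopic to $e$. Every $x\in1+(q-1)R$ has unique \emph{coordinates}
$\alpha,\beta\in A$ with
\[
x=1+\alpha(q-1)+\beta(q^{-1}-1).
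\]
A band with this value of $x$ equals $1+\alpha(\sigma-1)+\beta(\sigma^{-1}-1)$ in
$\cS$. We define two $A$-affine maps of $1+(q-1)R$ to itself:
\begin{align*}
F(x)&=1+(q^2-1)\Big(\big(\alpha+(z^2-1)\beta\big)zq-(2z^2+z-2)\beta\Big),\\
G(x)&=1+\Pi\,(\alpha+\beta q^2).
\end{align*}
Both fix $1$, and $G$ is a bijection onto $1+\Pi R'$. Let $X$ be the smallest
subset of $1+(q-1)R$ that contains $q$ and is closed under products, the bar, $F$
and $G$.

\begin{prop}\label{ops}
Every element of $X$ is $x(T)$ for some band $T$.
\end{prop}

\begin{proof}
The tangle $\sigma$ is a band. Products and mirror images of bands are bands, and
they realize the product and the bar. It remains to realize $F$ and $G$.

Let $\sigma_1,\sigma_2$ be the generators of the $3$-strand braid group, drawn
horizontally with the handedness of $\sigma$. The full twist
\[
\Delta^2=(\sigma_1^2\sigma_2)^2=(\sigma_1\sigma_2^2)^2
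\]
is central. For a tangle $T$, compose $\Delta^{2k}$ with $T$ placed on strands $2$
and $3$, and close up strand $3$. Call the resulting tangle $t_k(T)$. A full twist
can be isotoped away when two adjacent strands are capped off. Therefore
$t_k(e)=t_0(e)=1$, and
\[
\den t_k(T^r)=\den t_0(T^r)=\num(T^r)=\den T .
\]
So $t_k(T^r)$ is a band whenever $T$ is.

The maps $t_k$ and $T\mapsto T^r$ are linear on $\cS$. Put
$a_k=x(t_k(\sigma^{-1}))$ and $b_k=x(t_k(\sigma))$. If $T$ is a band whose value has
coordinates $\alpha,\beta$, then $T^r=e+\alpha(\sigma^{-1}-e)+\beta(\sigma-e)$, and
\begin{equation}\label{tk}
x(t_k(T^r))=1+\alpha(a_k-1)+\beta(b_k-1).
\end{equation}
From $\Delta^2\sigma_2^{-1}=\sigma_1^2\sigma_2\sigma_1^2$ and
$\Delta^2\sigma_2^{-2}=\sigma_1\sigma_2^2\sigma_1$ we get
\[
t_k(\sigma^{-1})=\sigma^2\,t_{k-1}(\sigma)\,\sigma^2,\qquad
t_k(\sigma^{-2})=\sigma\,t_{k-1}(\sigma^2)\,\sigma .
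\]
In $\cS$ one has $z\sigma^{\pm2}=(z^2-1)\sigma^{\pm1}-\sigma^{\mp1}+(z^2+z)e$.
Substituting this and applying $x$ gives
\[
a_k=q^4b_{k-1},\qquad b_k=(q^6-1)b_{k-1}+q^2a_{k-1}+(1-q^2)(z^2+z).
\]
Starting from $a_0=b_0=1$, we find
\[
a_1=q^4,\qquad b_1=q^{-4}(1+\Pi),\qquad a_2=1+\Pi,\qquad b_2=1+q^2\Pi .
\]
Here $a_1-1=(q^2-1)zq$ and $b_1-1=(q^2-1)\big((z^2-1)zq-(2z^2+z-2)\big)$. Thus
\eqref{tk} is $F$ for $k=1$ and $G$ for $k=2$.
\end{proof}

\begin{exam}
The formula for $a_2$ can be checked against the tables. It says that
$t_2(\sigma^{-1})=1+\pi(\sigma^6-\sigma^4)$ in $\cS$. The knot
$\num(\sigma^{-3}t_2(\sigma^{-1}))$ is the closure of
$\sigma_1^{-3}\Delta^4\sigma_2^{-1}$, which is the torus knot $8_{19}$. We obtain
\[
Q_{8_{19}}=Q_{3_1}+P=-11+10z+20z^2-10z^3-12z^4+2z^5+2z^6 .
\]
\end{exam}

Over a ring in which $z-2$ is invertible, $0$ has coordinates
$\alpha=\beta=1/(2-z)$, and one computes
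\begin{equation}\label{at0}
F(0)=-q^2\nu,\qquad G(0)=1+\frac{zq\,\Pi}{2-z}=1-q^6(q^2-q^{-2})\nu .
\end{equation}

\section{Approximation by bands}

Let $Y\subset X\cap(1+\Pi R')$ be the multiplicative monoid generated by $G(X)$.
Write $X_S$ and $Y_S$ for the closures of $X$ and $Y$ in $R_S$. The coordinates give
a continuous bijection of compact spaces $A_S^2\to1+(q-1)R_S$. So $F$ and $G$ extend
continuously, they preserve $X_S$, and $G(X_S)\subset Y_S\subset X_S$. We write
$G_1$ for the linear part of $G$, which is injective.

We divide the maximal ideals $\m\subset A$ into three classes:
\begin{itemize}
\item $\m$ is \emph{special} if $(z+2)\pi\in\m$;
\item $\m$ is of \emph{zero type} if $\m=(p,z)$ with $p$ odd;
\item $\m$ is \emph{generic} otherwise, that is, if $z(z+2)\pi\notin\m$.
\end{itemize}

\begin{lemma}\label{gen}
If all ideals in $S$ are generic, then $X_S=R_S$.
\end{lemma}

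\begin{proof}
The elements $z$, $q\pm1$, $\nu$ and $\Pi$ are units of $R_S$. So $F$ and $G$ are
defined on all of $R_S$, and $G$ is bijective. The map $F$ is bijective on $R_\m$
unless $2z^2+z-2\in\m$.

Call an $A_S$-affine bijection of $R_S$ a \emph{symmetry} if it maps $X_S$ into
itself. It has finite order modulo each open ideal of $A_S$, so it maps $X_S$ onto
itself. Thus the symmetries form a group, which contains $G$, the bar, and
multiplication by $q$. Let $\mathfrak t$ be the set of $\tau\in R_S$ for which
$x\mapsto x+\tau$ is a symmetry. It is a closed additive group, stable under
multiplication by $q^{\pm1}$, and hence an ideal.

Put $c=1+q^{12}$. The bar interchanges $\alpha$ and $\beta$, so
\[
q^{12}\,\overline{G(\bar x)}=c-G(x).
\]
Therefore $x\mapsto c-x$ is a symmetry, and so is its conjugate $x\mapsto qc-x$.
It follows that $(q-1)c\in\mathfrak t$, so that $c\in\mathfrak t$ and $x\mapsto-x$
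is a symmetry. For any symmetry $E$ we have $E(-E^{-1}(x))=2E(0)-x$. Hence
$2E(0)\in\mathfrak t$.

Suppose $\m\in S$ contains $2z^2+z-2$. We claim that $c$ and $2G(0)$ generate the
unit ideal of $R_\m$. Otherwise both vanish in a residue field of $R_\m$. Its
characteristic is odd, since $2z^2+z-2=0$ and $z\ne0$. In this field
\[
0=q^{-6}c=(z^2-2)(z^4-4z^2+1).
\]
The equation $z^2=2$ would give $z=-2$, which is excluded. So $z^2(z^2-4)=-1$.
Squaring the equation $q^6(q^2-q^{-2})\nu=1$ from \eqref{at0} now gives $\nu^2=1$.
On the other hand
\[
4\nu=(2z^2+z-2)(2z+3)+z+2=z+2 .
\]
Thus $z=2$ or $z=-6$. Then $2z^2+z-2$ is $8$ or $64$, a contradiction.

By the claim, $\mathfrak t$ contains the factor $R_\m$, and
$X_S=R_\m\times X_{S\setminus\{\m\}}$. After removing all such $\m$ from $S$, we may
assume that $F$ is a symmetry. Then $2F(0)\in\mathfrak t$, and so $2\in\mathfrak t$
by \eqref{at0}. Since $c\equiv(q^3-1)^4\bmod2$ and $q^3-1$ is a unit,
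$\mathfrak t=R_S$.
\end{proof}

At special ideals $G$ is a contraction. To describe it, define $A$-modules
\[
N_1=\Pi R',\qquad N_{k+1}=G_1(RN_k)=G_1(N_k)+G_1(qN_k).
\]
They form a descending chain, because $N_2\subset N_1$.

\begin{lemma}\label{filt}
The $N_k$ are ideals of $R'$, and $\Pi N_k\subset N_{k+1}$. For special $\m$ they
tend to $0$ in $R_\m$.
\end{lemma}

\begin{proof}
Let $\n=A(z+2)+A(q^2-1)$ be the kernel of the map $R'\to\Z$ given by $q\mapsto-1$.
Let $\p=2R'+\n$ and $\rho=(z+2)\pi^2$. The module $(q^2-1)R$ has the $A$-basis
\[
q-q^{-1}=(q-1)-(q^{-1}-1),\qquad q^2-1=(z+1)(q-1)+(q^{-1}-1).
\]
Hence $G_1((q^2-1)R)=\Pi\n$. Further $R\n=(q+1)(2R+(q+1)R)$ and $R\p=2R+zR$. Using
the $A$-linearity of $G_1$ and $(q+1)^2=q(z+2)$, we obtain in turn
\[
N_2=\pi\Pi\n,\qquad N_3=\rho\Pi\p,\qquad N_{k+2}=\rho\,(2N_k+zN_k)\quad(k\ge2).
\]
These are ideals, and they tend to $0$ if $\rho\in\m$. The inclusions
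$\Pi N_k\subset N_{k+1}$ for $k=1,2,3$ amount to
\[
q^2-1\in\n,\qquad(q^2-1)\n\subset(z+2)\p,\qquad(q^2-1)\p\subset2\n+z\n .
\]
They follow from $(q^2-1)^2=q^2(z+2)(z-2)$. The recursion gives the other $k$.
\end{proof}

We keep the notation $N_k$ for the completions of these ideals.

\begin{lemma}\label{spec}
Let all ideals in $S$ be special. Let $U\subset1+N_1$ be a closed subgroup of
$R_S^\times$ such that $G(q^ju)\in U$ for all $u\in U$ and $j\in\Z$. Then $U=1+N_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{filt}, the $1+N_k$ are groups, and
$(1+N_k)/(1+N_{k+1})\cong N_k/N_{k+1}$. Since $U$ is closed, it suffices to show that
$U\cap(1+N_k)$ maps onto this quotient for each $k$.

For $k=1$ use the elements $G(q^j)=1+G_1(q^j-1)$, noting that the $q^j-1$ span
$(q-1)R$ over $\Z$. Assume the statement for $k$. Given $y\in N_k$, choose $u\in U$
with $u\equiv1+y\bmod N_{k+1}$. Then $G(q^ju)\equiv G(q^j)+G_1(q^jy)\bmod N_{k+2}$.
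As $G(q^j)\in1+N_1$ and $N_1N_{k+1}\subset N_{k+2}$, we get
\[
G(q^ju)\,G(q^j)^{-1}\equiv1+G_1(q^jy)\bmod N_{k+2}.
\]
The elements $G_1(q^jy)$ generate $N_{k+1}$ additively.
\end{proof}

For ideals of zero type we use the ring homomorphism $\omega:R'\to\Z$ given by
$q\mapsto i$, and its completions. Its kernel is $zR$, and $\omega(\Pi)=-4$. At such
an ideal $q-1$ and $\Pi$ are units, so $G$ is a bijection $R_\m\to R'_\m$. By
\eqref{at0} we have $\omega(G(0))=1$. Also $\omega(G(1))=1$ and $\omega(G(q))=-3$.
Since $G$ is affine and $G_1(zR_\m)=zR'_\m$, it follows that
\begin{equation}\label{om}
\omega(G(x))=1,\qquad\omega(G(qx))=1-4\,\omega(x)\qquad(x\in R'_\m).
\end{equation}

\begin{lemma}\label{zero}
Let $S=S_1\cup S_0$, where the ideals in $S_1$ are special and those in $S_0$ are of
zero type. Then $Y_S\supset(1+\Pi R'_{S_1})\times(R'_{S_0})^\times$.
\end{lemma}

\begin{proof}
Let $V$ be the closed group of those $v\in(R'_{S_0})^\times$ with $(1,v)\in Y_S$. We
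first show that $V=(R'_{S_0})^\times$. Here $\omega$ takes values in
$Z=\prod\Z_p$, the product of the $p$-adic integers over $(p,z)\in S_0$.

Consider the elements of $X_S$ whose $S_0$-component lies in $R'_{S_0}$. They are
preserved by multiplication by $q^2$ and by $\Phi(x)=G(qx)$. So their values of
$\omega$ form a non-empty closed set, invariant under $w\mapsto-w$ and
$w\mapsto1-4w$. Modulo an odd integer these two maps generate a finite group. It
contains $w\mapsto-1-4w$, and hence the translation by $2$. Thus all of $Z$ occurs.

Given $w\in Z^\times$ and $k\ge1$, we can therefore find such elements $x,x'$ with
$\omega(\Phi^k(x))=w$ and $\omega(\Phi^k(x'))=1$. The quotient $\Phi^k(x)/\Phi^k(x')$
lies in $Y_S$, and its $S_1$-component lies in $1+N_k$. Taking a limit point as
$k\to\infty$ shows that $\omega(V)=Z^\times$.

Next filter $R'_{S_0}$ by the ideals
\[
M_0=R'_{S_0},\qquad M_1=zR_{S_0},\qquad M_{k+2}=zM_k .
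\]
Then $M_k/M_{k+1}\cong Z$ and $M_1M_k\subset M_{k+1}$. We have $G_1(M_1)=M_2$. By
\eqref{at0}, $G_1(1)\equiv2zq\bmod M_2$, and this element generates $M_1/M_2$. Hence
\begin{equation}\label{shift}
G_1(M_k)=M_{k+1}\qquad(k\ge0).
\end{equation}
Choose $v\in V$ with $\omega(v)=-1$, so that $v-1$ generates $M_0/M_1$ topologically.
Since $G$ fixes $1$, the elements $G^k(v)=1+G_1^k(v-1)$ lie in $V$. By \eqref{shift},
$G^k(v)$ generates $(1+M_k)/(1+M_{k+1})$ topologically for $k\ge1$. So
$V\supset1+M_1$, and $V=(R'_{S_0})^\times$.

Finally let $U$ be the closed group of those $u\in1+\Pi R'_{S_1}$ with
$(u,1)\in Y_S$. Let $u\in U$ and $j\in\Z$. Put $v=1$ for even $j$, and $v=q^{1-j}/2$
for odd $j$. By \eqref{om}, $G(q^jv)$ is a unit of $R'_{S_0}$, so it lies in $V$. As
$(G(q^ju),G(q^jv))\in Y_S$, we conclude that $G(q^ju)\in U$. Now apply
Lemma \ref{spec}.
\end{proof}

\begin{prop}\label{dense}
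Put $W_\m=1+\Pi R'_\m$ if $\m$ is generic or special, and
$W_\m=(R'_\m)^\times\cup G\big(q(R'_\m)^\times\big)$ if $\m$ is of zero type. Then
$\prod_{\m\in S}W_\m\subset Y_S$ for every finite set $S$.
\end{prop}

\begin{proof}
Write $S=S_2\cup S'$, where $S_2$ consists of the generic ideals in $S$. On $S'$ the
iterates $G^k$ tend uniformly to $1$, by Lemma \ref{filt} and \eqref{shift}. Given
$a\in R_{S_2}$, Lemma \ref{gen} provides $x_k\in X_S$ with $S_2$-component
$G^{-k}(a)$. Then $G^k(x_k)\to(a,1)$, so $R_{S_2}\times\{1\}\subset Y_S$.

In particular $(1,q)=(q^{-1},1)\,q\in X_S$. All operations defining $X$ fix $1$.
Hence $\{1\}\times X_{S'}\subset X_S$, and so $\{1\}\times Y_{S'}\subset Y_S$. With
Lemma \ref{zero}, this gives all elements of $\prod W_\m$ whose components of zero
type are units.

It remains to realize the element that is $G(qv)$ at one ideal $\m$ of zero type and
$1$ elsewhere, for $v\in(R'_\m)^\times$. Take $y\in Y_S$ equal to $v$ at $\m$, to
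$1/2$ at the other ideals of zero type, to $1$ at the special ones and to $q^{-1}$ at
the generic ones. The components of $G(qy)$ away from $\m$ are units, and we can
cancel them by an element already obtained.
\end{proof}

\section{The $Q$ polynomial and the converse criterion}

An \emph{$n$-pattern} is a diagram with finitely many empty boxes and $n$ marked
crossings, with the following property. Whenever the boxes are filled with bands,
changing the marked crossings gives the unknot. Its \emph{base} is the knot obtained
by filling all boxes with the tangle $1$.

We call a pattern \emph{flexible at $\m$} if two fillings by even powers of $\sigma$,
which differ by one full twist in one box, give knots whose polynomials $g$ differ
modulo $\m$. If $\m$ is special, we require here that all other boxes are filled
with $1$.

\begin{prop}\label{flex}
Let $I\subset A$ be an ideal of finite index. Suppose an $n$-pattern with base $B$ is
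flexible at every maximal ideal containing $I$. Then for every $h\in A$ there is a
knot $K'$ with $u(K')\le n$ and $Q_{K'}\equiv Q_B+Ph\bmod PI$.
\end{prop}

\begin{proof}
For $w\in R$ let $\tau(w)\in\cS$ be the element with $s=0$ and $x=q^4(q^2-1)w$. The
map $\tau$ is $A$-linear, and $\tau(q^l)=\sigma^{l+6}-\sigma^{l+4}$. A band with
$x=1+\Pi w$ equals $1+\pi\tau(w)$ in $\cS$.

Fill the boxes with such bands, with parameters $w_1,\dots,w_k$, and expand. Every
term other than $Q_B$ is $\pi$ times an $A$-linear combination of differences of $Q$
polynomials of knots. By \eqref{gK}, the resulting knot has the polynomial
\[
Q_B+P\,H(w_1,\dots,w_k),
\]
where $H:R^k\to A$ is $A$-affine in each variable. By Propositions \ref{ops} and
\ref{dense}, it suffices to solve $H=h$ in $A_\m$, for each $\m\supset I$, with all
$1+\Pi w_j\in W_\m$.

Fix $\m$, and consider the box and the fillings given by flexibility. Give the other
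boxes the values $x=q^{2l}$ of these fillings. They lie in $W_\m$, since $l=0$ for
special $\m$. Then $H$ is an affine function of one variable $w$. Its linear part
$\Lambda:R_\m\to A_\m$ is given by
\[
\Lambda(q^l)=g_{K_{l+6}}-g_{K_{l+4}},
\]
where $K_l$ is the knot with $\sigma^l$ in the chosen box. For some even $l$ this is a
unit. So $\Lambda(R'_\m)=A_\m$, which settles generic and special $\m$.

Let $\m$ be of zero type, and put $\Lambda'(x)=\Lambda(x/\Pi)$. We must show that
$\Lambda'(W_\m)=A_\m$. Since $\Lambda'(zR_\m)\subset zA_\m$, there is a unit $c$ with
$\Lambda'(x)\equiv c\,\omega(x)\bmod\m$ for $x\in R'_\m$. A unit $t\in A_\m$ is
attained at $x=t/\Lambda'(1)$. For a non-unit $t$, consider the affine function
$v\mapsto\Lambda'(G(qv))$ on $A_\m$. By \eqref{om} it is $c(1-4v)$ modulo $\m$. So it
takes the value $t$ at some $v\equiv1/4$, and this $v$ is a unit.
\end{proof}

We need two families of patterns.

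\begin{lemma}\label{twist}
For each odd $D>0$ there is a $1$-pattern, flexible at every $\m$, whose base $J_D$ is
a (possibly trivial) twist knot of determinant $D$.
\end{lemma}

\begin{proof}
Take $\num(T\sigma^j\kappa)$, where $T$ is the box and $D=|2j-1|$. A crossing change
in $\kappa$ gives $\num e$, the unknot. The knot $\num(\sigma^l\kappa)$ is trivial for
$l=0,1$ and a trefoil for $l=2,-1$. So for either parity of $j$, some full twist
changes $g$ by $\pm1$.
\end{proof}

The double cover of $J_D$ has cyclic homology. If $5\mid D$, then
$Q_{J_D}(\phi)=-\sqrt5$ by \eqref{bound}.

\begin{lemma}\label{block}
Let $a\in\{1,3\}$, and let $D>0$ be an odd multiple of $5$. There is a $2$-pattern
whose base $B_{a,D}$ has determinant $a^2D$ and the following properties.
\begin{itemize}
\item For $a=1$, the homology of the double cover is cyclic, $Q(\phi)=+\sqrt5$, and
the pattern is flexible at every $\m$.
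\item For $a=3$, we have $d_3=2$ and $Q(\phi)=-\sqrt5$, and the pattern is flexible
at every $\m\ne(3,z-2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the diagram
\[
\num\big((T_0\sigma^{j_0})^r\,(T_1\sigma^{j_1}\kappa)^r\,(T_2\sigma^{j_2}\kappa)^r\big)
\]
with boxes $T_0,T_1,T_2$. One crossing change in each clasp gives
$\den(T_0\sigma^{j_0})$, so this is a $2$-pattern. Its base is the Montesinos knot
with fractions $-1/j_0$, $-2/c_1$, $-2/c_2$, where $c_i=2j_i-1$. By \cite{Mo}, the
homology of the double cover has generators $y,y_0,y_1,y_2$ and relations
\begin{equation}\label{pres}
j_0y_0=y,\qquad c_1y_1=c_2y_2=2y,\qquad y_0+y_1+y_2=0 .
\end{equation}
The determinant is $|c_1c_2+2j_0(c_1+c_2)|$. Filling the boxes with even powers of
$\sigma$ changes the $j_i$ by even numbers.

For the base we take $c_1=c_2=a$ and $j_0=am$, where $|4m+1|=D$. Let $K_l$ be the
knot obtained by replacing $j_0$ with $j_0+2l$. Then
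\begin{equation}\label{detl}
\det(K_l)=|a^2(4m+1)+8al| .
\end{equation}
By \eqref{pres}, the homology is cyclic if $a=1$. If $a=3$, then $d_3(K_0)=2$ and
$d_3(K_1)=1$. As $\det(K_1)^2\equiv-a^2\bmod5$, \eqref{mod5} gives $Q_{K_1}(\phi)=-1$
for $a=1$ and $+1$ for $a=3$. The crossing change from $K_1$ to $K_0$ raises $d_5$,
so $Q_{K_0}(\phi)=-\sqrt5\,Q_{K_1}(\phi)$, as claimed.

We now check flexibility. Let $p$ be the characteristic of $A/\m$.

\emph{$\m$ is not special.} We may change $j_0$ and $j_2$ by even numbers. Arrange
that $c_2=\pm1$ and $j_0\in\{0,-c_2\}$. The knot is then rational, with determinant
$|c_1|$ or $|c_1+2c_2|$. As $c_1$ runs through a residue class modulo $4$, the
determinants $1$ and $3$ occur at adjacent places. These knots are the unknot and a
trefoil.

\emph{$z+2\in\m$.} Filling $T_1$ with $e$ gives the connected sum of a knot and a
Hopf link. So a full twist in $T_1$ changes $g(-2)=a_2$ by $\pm1$.

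\emph{$z-2\in\m$ and $p\nmid2a$.} Here $g(2)=(\det^2-1)/8$. By \eqref{detl} this is
not constant modulo $p$ on the $K_l$.

\emph{$z+1\in\m$ and $p\ne3$.} For some $l$, the knots $K_l$ and $K_{l+1}$ have
different $d_3$. Their values $g(-1)=(1-(-3)^{d_3})/4$ differ by a power of $3$, up
to sign.

\emph{$z^2+z-1\in\m$.} The values $g(\phi)=(1-Q(\phi))/2$ of $K_0$ and $K_1$ differ
by $\pm(1+\sqrt5)/2$, a unit of $\Z[\phi]$.

Since $(2,z-2)=(2,z+2)$ and $(3,z+1)=(3,z-2)$, these cases cover all the required
ideals.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a knot, $I\subset\Z[z]$ an ideal of finite index, and $h\in\Z[z]$. If
$\max\{d_3,d_5\}\ge2$, assume that $I$ is contained in neither $(3,z-2)$ nor
$(5,z-2)$. Then there are non-trivial knots $K'$ with
\[
Q_{K'}\equiv Q_K+Ph\pmod{PI},
\]
and the least unknotting number among them is $b(K)$.
\end{theorem}

\begin{proof}
Any such $K'$ has $b(K')=b(K)$, so $u(K')\ge b(K)$ by \eqref{bound}. We have to
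construct one with $u(K')\le b(K)$.

First we dispose of non-triviality. Choose a maximal ideal $\m'$ containing neither
$P$ nor $I$. Change $h$ by an element of $I$ so that $Q_K+Ph\in\m'$, and replace $I$
by $I\m'$. The hypothesis persists, because $(3,z-2)$ and $(5,z-2)$ contain $P$. Now
the congruence implies $Q_{K'}\ne1$.

Next we match the special values. Let $n=\max\{1,d_3,d_5\}$. For $2\le i\le n$, let
$D_i$ be the product of those primes $p\in\{3,5\}$ with $i\le d_p$. Define $D_1$ by
$\det(K)=D_1\cdots D_n$. For $p=3,5$, exactly $d_p$ of the $D_i$ are divisible by
$p$. So $J=J_{D_1}\#\cdots\#J_{D_n}$ satisfies
\[
Q_J(2)=Q_K(2),\qquad Q_J(-1)=Q_K(-1),\qquad Q_J(\phi)=\pm Q_K(\phi).
\]
If the last sign is $+$, we keep $J$. If it is $-$, then $d_5\ge1$ by \eqref{mod5},
so $5\mid D_1$, and we modify $J$ as follows.
\begin{itemize}
\item Suppose $d_5=n$. Then $Q_J(\phi)=(-\sqrt5)^n$, so $\epsilon=1$ and $b(K)=n+1$.
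We replace $J_{D_1}$ by $B_{1,D_1}$.
\item Suppose $d_5<n$. Then $n=d_3\ge2$, $D_n=3$ and $15\mid D_1$. We replace
$J_{D_1}\#J_3$, whose value at $\phi$ is $+\sqrt5$, by $B_{3,D_1/3}$.
\end{itemize}
By Lemma \ref{block}, either replacement preserves the values at $2$ and $-1$ and
reverses the sign at $\phi$.

In all cases we have a knot $B\#J_{E_1}\#\cdots\#J_{E_k}$, with $E_i\mid15$, whose
polynomial is congruent to $Q_K$ modulo $P$. Here $B$ is the base of an $n'$-pattern
that is flexible at every $\m\supset I$, and $n'+k\le b(K)$. If $n=1$, then $k=0$.

We claim that $Q_{J_{E_i}}\notin\m$ for every maximal ideal $\m$ containing $I$ and
$P$. If $\m$ contains $2(z-1)(z+2)$, this follows from \eqref{gK}. Otherwise $\m$
contains $z-2$, $z+1$ or $z^2+z-1$. The corresponding values of $Q_{J_{E_i}}$ divide
$15^2$, $3$ and $\sqrt5$. So the claim could only fail at $(3,z-2)$ or $(5,z-2)$, and
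these do not contain $I$ when $k>0$.

By Lemma \ref{twist} and Proposition \ref{flex}, we can thus replace each $J_{E_i}$
by a knot $J_i'$ with $u(J_i')\le1$, whose polynomial is the same modulo $P$ and is a
unit modulo $I$. (At ideals not containing $P$ its residue can be prescribed.) Let
$f=\prod Q_{J_i'}$, and write $Q_K+Ph=Q_Bf+Ph_1$ with $h_1\in A$. Choose $h_2$ with
$h_2f\equiv h_1\bmod I$. Proposition \ref{flex} gives a knot $B'$ with $u(B')\le n'$
and $Q_{B'}\equiv Q_B+Ph_2\bmod PI$. Then $K'=B'\#J_1'\#\cdots\#J_k'$ is the required
knot.
\end{proof}

The case $h=0$ is formula \eqref{formula}.

\section{Applications}

For values in fields no restriction remains.

\begin{corollary}\label{fields}
Let $K$ be any knot, and let $z_1,\dots,z_k$ be elements of finite fields. There is a
knot $K'$ with $u(K')=b(K)$ whose $Q$ polynomial agrees with $Q_K$ at $\pm1$, $\pm2$,
$\phi$ and all $z_i$.
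\end{corollary}

\begin{proof}
Each $z_i$ determines a maximal ideal of $A$. Apply Theorem \ref{main} with $h=0$ to
the intersection of those that do not contain $P$. At the others the values agree
automatically.
\end{proof}

For unknotting number one we obtain the complete list of congruence conditions.

\begin{corollary}\label{one}
For $f\in\Z[z]$ the following are equivalent.
\begin{enumerate}
\item[(a)] Modulo every ideal of finite index, $f$ is the $Q$ polynomial of a knot of
unknotting number one.
\item[(b)] $f\equiv1\bmod2(z-1)(z+2)$, the number $f(2)$ is a square,
$f(-1)\in\{1,-3\}$, and $f(\phi)\in\{1,-1,-\sqrt5\}$.
\item[(c)] $f\equiv Q_{J_D}\bmod P$ for some odd $D>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Knots of unknotting number one satisfy (b), by \eqref{bound} and \eqref{gK}. These
conditions pass to $f$ under (a). Indeed, all quotient rings of $\Z[z]$ are
residually finite, and an integer that is a square modulo every integer is a square.

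Assume (b) and write $f(2)=D^2$; then $D$ is odd. Among the listed values, $f(-1)$ is
determined by $f(-1)\equiv D^2\bmod3$, and $f(\phi)$ by $f(\phi)\equiv D^2\bmod\sqrt5$.
The same holds for $Q_{J_D}$, which gives (c). Finally, (c) implies (a) by Theorem
\ref{main} for $K=J_D$.
\end{proof}

\begin{exam}
In \cite{St}, the equality $u(10_{105})=2$ is proved by the linking form, but not by
the $Q$ criterion. The determinant is $91$, so $b(10_{105})=1$. By Corollary
\ref{one}, no congruence modulo an ideal of finite index can prove it from $Q$.
Likewise, no such congruence separates the $(2,p)$-torus knot from the knots of
unknotting number one, for any prime $p\ge7$, although its unknotting number is
$(p-1)/2$.
\end{exam}

The last corollary answers the question about further evaluations in \cite{St} for
the double cover, in every characteristic.

\begin{corollary}
Let $z_0$ be an element of a field. The value $Q_K(z_0)$ is determined on knots by
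$H_1(D_K)$ and its linking form if and only if $P(z_0)=0$.
\end{corollary}

\begin{proof}
If $P(z_0)=0$, use \eqref{vals}, \eqref{gK} and the formula for $Q_K(\phi)$ in
\cite{JL}. Suppose $P(z_0)\ne0$. As $\Z[z]$ is a Jacobson ring, the kernel of the
evaluation at $z_0$ lies in a maximal ideal $\m$ with $P\notin\m$. Theorem \ref{main},
applied to the unknot, gives a knot of determinant $1$ whose polynomial lies in $\m$.
Its value at $z_0$ is not $1$.
\end{proof}

\section{Problems}\label{Spr}

The hypothesis on $I$ in Theorem \ref{main} cannot simply be omitted.

\begin{remark}\label{need}
The Kauffman and Jones polynomials of a knot satisfy
$F_K(t^3,t+t^{-1})=V_K(-t^{-2})^2$ and $V_K(e^{\pm\pi i/3})^2=(-3)^{d_3}$, and
$Q_K(z)=F_K(1,z)$; see \cite[Chapter 16]{Li}. Apply $t\,\frac{d}{dt}$ to the first
identity, and subtract the values at the two primitive cube roots of unity. This
shows that $3^{\lfloor d_3/2\rfloor}$ divides $Q_K'(-1)$. But $P'(-1)=-12$. So for
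$d_3\ge4$ the conclusion of Theorem \ref{main} is false for $I=(3,z-2)$ and $h=1$.
\end{remark}

This does not exclude the case $h=0$, which we have not been able to decide.

\begin{question}
Does \eqref{formula} hold for all knots also when $I$ is contained in $(3,z-2)$ or
$(5,z-2)$?
\end{question}

The strongest possible converse would ask for equality of polynomials. Our argument
does not reach it, because Lemma \ref{gen} inverts $G$ by using its finite order in
finite quotients.

\begin{question}
Is there for every knot $K$ a knot $K'$ with $Q_{K'}=Q_K$ and $u(K')\le b(K)$? For
example, is $Q_{7_1}$ the polynomial of a knot of unknotting number one?
\end{question}

\end{document}
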